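# Computing All-Pairs Shortest Paths in Optimal Time on Graphs of Superpolylogarithmic Treewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that all-pairs shortest paths can be computed in optimal $O(n^2)$ time on every directed graph of treewidth $2^{O((\log n)^{1/3})}$. The weights are arbitrary reals and may be negative, the algorithm is deterministic, and no tree decomposition needs to be supplied. Earlier techniques reach quadratic time only up to polylogarithmic treewidth. More generally, for treewidth $w$ up to $2^{c\sqrt{\log n}}$, where $c>0$ is a constant, the run time is $O(n^2+n^2\log^3 w/\log n)$. The quadratic bound survives the addition of a given set of $n^{1-o(1)}$ arbitrary arcs. These results rest on a new bound for distance products: a real $n\times s$ matrix and a real $s\times n$ matrix can be min-plus multiplied in $O(n^2)$ time for $s=2^{O((\log n)^{1/3})}$. In particular, the minimal network of a Simple Temporal Problem of this treewidth can be found in time proportional to its size.

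## 1. Introduction

The all-pairs shortest paths problem (APSP) asks for the distance between every two vertices of a weighted directed graph. In temporal reasoning, it amounts to computing the minimal network of a Simple Temporal Problem (Dechter, Meiri, & Pearl, 1991). On $n$ vertices the answer consists of $n^2$ numbers, so the best possible algorithm spends constant time on each of them. It is natural to ask for which graphs this can be done.

Constant treewidth is sufficient (Chaudhuri & Zaroliagis, 2000). Planken, de Weerdt, and van der Krogt (2012) made the dependence on the width linear: given a vertex ordering $d$ of induced width $w_d$, their Snowball algorithm takes $O(n^2w_d)$ time. Later work on the distance product lowers this dependence, but does not remove it. The methods of Chan (2008, 2010) take constant time per entry only while the width is polylogarithmic. The polynomial method (Williams, 2018; Chan & Williams, 2021) reaches much larger widths, at a cost of $\operatorname{polylog} n$ per entry. The recent truly subcubic algorithm of Alman and Vassilevska Williams (2026) also spends a growing amount of time on each entry.

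In this paper we show that constant time per distance suffices well beyond polylogarithmic width. For a graph of treewidth $w^*$ with $\log(2w^*)\le c\sqrt{\log n}$, we obtain a run time of

$$O\!\left(n^2\Bigl(1+\frac{\log^3(2w^*)}{\log n}\Bigr)\right).$$

This is $O(n^2)$, and therefore optimal, whenever $w^*=2^{O((\log n)^{1/3})}$. That range contains every power of $\log n$ and, for example, $(\log n)^{\log\log n}$. We also allow a given set of up to $n/2^{\Theta((\log n)^{2/3})}$ additional arcs in arbitrary positions. Such arcs can raise the treewidth to $n^{1-o(1)}$, and the run time remains quadratic.

The algorithm reduces APSP to a distance product with a small inner dimension $s$. Following Williams (2018) and Chan and Williams (2021), we turn the search for the best intermediate vertex into an ordinary matrix product. We multiply these matrices with an identity of Schönhage (1981), arranged as by Alman and Vassilevska Williams (2026). What is new is that the whole computation can be organised so that its cost per entry depends on $s$ alone: it takes $O(\log^2 s)$ operations on integers of $O(\log s)$ bits. The same sequence of operations is applied to many independent blocks, so one machine word can serve $\Theta(\log n/\log s)$ blocks at once.

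Two limitations should be stated at the outset. We do not obtain almost quadratic time for treewidth $n^{\Omega(1)}$. Moreover, the constants are very large, so the result is of theoretical interest and we report no experiments.

Section 2 recalls the required concepts. Section 3 treats the distance product, and Section 4 applies it to graphs. Related work is discussed in Section 5.

## 2. Preliminaries

Let $G=\langle V,E\rangle$ be a directed graph with $n$ vertices, $m$ arcs and real weights $w_{i\to j}$. A missing arc has weight $\infty$. We assume that there are no loops, since a negative loop is a negative cycle and any other loop can be dropped. We write $G_U$ for the subgraph induced on $U\subseteq V$. Treewidth refers to the underlying undirected graph, and logarithms are to base 2.

### 2.1 Model of Computation

Weights are held in real registers, which can be added, subtracted and compared in unit time. The constants 0 and 1 are available. All other data are held in words of $\Theta(\log n)$ bits, with the usual arithmetic, shift and bitwise operations. Reals are never multiplied, rounded or converted to words.

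### 2.2 Directed Path Consistency

A vertex ordering $d$ identifies $V$ with $\{1,\dots,n\}$. For $k=n,\dots,1$, join all lower-numbered neighbours of $k$ to each other. The result is the *filled graph*. Let $\mathrm{Low}(k)$ be the set of lower-numbered neighbours of $k$ in it. The *induced width* is $w_d=\max_k|\mathrm{Low}(k)|$, and we assume $w_d\ge1$. We use the following known results.

**Proposition 1** (Dechter et al., 1991; Chleq, 1995; Planken et al., 2012). *Let $d$ be a vertex ordering of $G$.*

1. *In $O(n^2+nw_d^2)$ time, DPC either finds that $G$ has a negative cycle, or puts weights on the filled graph that preserve all distances and make it directionally path-consistent.*
2. *In the latter case, Min–paths computes all distances from a given source in $O(nw_d)$ time. It relaxes the arcs of the filled graph in one downward and one upward sweep along $d$.*
3. *Snowball computes all distances in $O(n^2w_d)$ time.*

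Here DPC is understood to apply its test $w_{i\to j}+w_{j\to i}<0$ to every edge of the filled graph. Reversing all arcs preserves directed path consistency, so Min–paths also computes the distances *to* a given vertex.

**Definition 1.** *In the* elimination forest *of $d$, the parent of $k$ is the largest element of $\mathrm{Low}(k)$. If $\mathrm{Low}(k)$ is empty, $k$ is a root. We write $\mathrm{bag}(k)=\{k\}\cup\mathrm{Low}(k)$.*

The next fact is standard.

**Lemma 2.** *If $j\in\mathrm{Low}(k)$, then $j$ is an ancestor of $k$, and $j\in\mathrm{Low}(z)$ for every vertex $z\ne j$ on the forest path from $k$ to $j$.*

*Proof.* Let $p$ be the parent of $k$. If $j\ne p$, then $j<p$. Since $\mathrm{Low}(k)$ is a clique of the filled graph, $j\in\mathrm{Low}(p)$. The claim follows by induction on $k$. $\square$

### 2.3 Finding a Vertex Ordering

Our bounds depend only on the logarithm of the width, so a polynomial approximation of the treewidth is enough. Fomin, Lokshtanov, Pilipczuk, Saurabh, and Wrochna (2018) give a deterministic algorithm that, for a given $k$, takes $O(k^7n\log n)$ time and either returns a tree decomposition of width $O(k^2)$ or concludes that the treewidth is at least $k$. We run it for $k=1,2,4,\dots$ until it succeeds. Numbering the vertices in order of first appearance in a top-down traversal of the decomposition gives an ordering whose induced width is at most the width of the decomposition.

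**Proposition 3.** *For a graph of treewidth $w^*\ge1$, an ordering with $w_d=O((w^*)^2)$ can be found in $(2w^*)^{O(1)}\,n\log n$ time.*

## 3. Thin Distance Products

**Definition 2.** *The* distance product *of an $N\times s$ matrix $A$ and an $s\times N$ matrix $B$ over $\mathbb R\cup\{\infty\}$ is the matrix $A\star B$ with entries $\min_k\,(A[i][k]+B[k][j])$. An index $k$ attaining the minimum is a* witness *for $(i,j)$.*

Throughout this section $N\le n$, and words have $\Theta(\log n)$ bits. Lemma 4 multiplies thin matrices of short integers, and Lemma 5 expresses a witness as a polynomial. Theorem 6 combines the two.

### 3.1 Multiplying Thin Matrices of Short Integers

We start from Schönhage's identity. There are left variables $x_1,x_2,x_3$ and $u_{ab}$, and right variables $y_1,y_2,y_3$ and $v_{ab}$, where $(a,b)$ ranges over $U=\{1,2\}^2$. Extend $u$ and $v$ to $3\times3$ arrays by setting

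$$u_{3b}=-u_{1b}-u_{2b}\ \ (b\le2),\qquad u_{a3}=0\ \ (a\le 3),$$

$$v_{a3}=-v_{a1}-v_{a2}\ \ (a\le2),\qquad v_{3b}=0\ \ (b\le 3).$$

Every column of $u$ and every row of $v$ sums to zero. Hence

$$\sum_{a,b=1}^{3}(x_a+u_{ab})(y_b+v_{ab})-\Bigl(\sum_a x_a\Bigr)\Bigl(\sum_b y_b\Bigr)=\sum_{(a,b)\in U}u_{ab}v_{ab}.\tag{1}$$

Name the ten products on the left by the letters of $\Sigma=\{1,2,3\}^2\cup\{*\}$, with $*$ for the subtracted one. Name the seven variables on each side by the letters of $\Delta=\{1,2,3\}\cup U$. For $z\in\Sigma$ and $\alpha\in\Delta$, let $\varphi_z(\alpha)$ and $\psi_z(\alpha)$ be the coefficients of variable $\alpha$ in the left and the right factor of product $z$. Define

$$\Gamma_z(\alpha,\alpha')=\varphi_z(\alpha)\psi_z(\alpha')\quad(z\ne *),\qquad \Gamma_*(\alpha,\alpha')=\sum_{z\ne*}\Gamma_z(\alpha,\alpha')-\varphi_*(\alpha)\psi_*(\alpha').$$

Write $[\cdot]$ for the 0/1 value of a condition. From (1) and the form of the products we read off

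$$\Gamma_*(\alpha,\alpha')=[\alpha=\alpha'\in U],\qquad \Gamma_{(a,b)}(\alpha,\alpha')=[\alpha=a]\,[\alpha'=b]\quad\text{for }\alpha,\alpha'\in\{1,2,3\}.\tag{2}$$

**Lemma 4.** *Let $1\le\mu\le\log n$ and $2\le\beta\le(\log n)/3$ be integers. Let $X$ be an $N\times4^\mu$ matrix and $Y$ a $4^\mu\times N$ matrix, with integer entries in $[0,2^\beta)$. Then $XY \bmod 2^\beta$ can be computed in time*

$$O\!\left(N^2+\frac{N^2\mu\beta}{\log n}+2^{O(\mu)}N\log n\right).$$

*Proof.* We first multiply one block of rows by one block of columns, and then treat many such pairs in parallel.

*Blocks.* Put

$$L=19\mu,\qquad r=\Bigl\lfloor\sqrt{\tbinom L\mu}\Bigr\rfloor,\qquad h=r\,3^{L-\mu}=2^{O(\mu)}.$$

Split the rows of $X$ and the columns of $Y$ into blocks of $h$, padding with zeros. Index the rows of a block by pairs $(p,\iota)$ with $1\le p\le r$ and $\iota\in\{1,2,3\}^{L-\mu}$. Index the columns of a block in the same way, and the inner dimension by $\kappa\in U^\mu$. Fix $r^2$ distinct $\mu$-element subsets $Q(p,p')$ of $\{1,\dots,L\}$.

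A row block defines numbers $x(\alpha)$ for $\alpha\in\Delta^L$, as follows. Suppose that the letters of $\alpha$ from $U$ occupy exactly the positions $Q(p,p')$ and spell $\kappa$, and that the remaining letters spell $\iota$. Then $x(\alpha)=X[(p,\iota)][\kappa]$. For all other strings, $x(\alpha)=0$. A column block defines $y(\alpha)$ likewise, with value $Y[\kappa][(p',\iota)]$.

Let $\Lambda$ be the set of strings in $\Sigma^L$ with at most $\mu$ stars. The *encodings* of the two blocks are

$$\hat x(\tau)=\sum_{\alpha}x(\alpha)\prod_{t=1}^L\varphi_{\tau_t}(\alpha_t),\qquad \hat y(\tau)=\sum_{\alpha}y(\alpha)\prod_{t=1}^L\psi_{\tau_t}(\alpha_t)\qquad(\tau\in\Lambda).$$

Each encoding depends on its own block only. It can be computed modulo $2^\beta$ from this formula in $2^{O(\mu)}$ time.

*One pair of blocks.* Set $P[\tau]\leftarrow\hat x(\tau)\hat y(\tau)$ for all $\tau\in\Lambda$. Then make one pass for each $t=1,\dots,L$. In pass $t$, for every $\tau\in\Lambda$ with $\tau_t=*$, set

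$$P[\tau]\leftarrow\sum_{z\ne*}P[\tau^{t\leftarrow z}]-P[\tau],\tag{3}$$

where $\tau^{t\leftarrow z}$ is $\tau$ with its $t$th letter replaced by $z$. These nine strings belong to $\Lambda$, and their entries do not change during pass $t$. By induction, after pass $t$ we have

$$P[\tau]=\sum_{\alpha,\alpha'}x(\alpha)y(\alpha')\prod_{e\le t}\Gamma_{\tau_e}(\alpha_e,\alpha'_e)\prod_{e>t}\varphi_{\tau_e}(\alpha_e)\psi_{\tau_e}(\alpha'_e).$$

Consider row $(p,\iota)$ and column $(p',\iota')$. Let $\tau$ have stars at $Q(p,p')$, and let its other letters pair up the letters of $\iota$ and $\iota'$ in order. By (2), a nonzero term of the final $P[\tau]$ has $\alpha_e=\alpha'_e\in U$ for all $e\in Q(p,p')$. Both $x$ and $y$ vanish unless their argument has exactly $\mu$ letters from $U$. So all other letters of $\alpha$ and $\alpha'$ lie in $\{1,2,3\}$, and by (2) they spell $\iota$ and $\iota'$. Therefore

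$$P[\tau]=\sum_{\kappa}X[(p,\iota)][\kappa]\;Y[\kappa][(p',\iota')],$$

which is the required entry.

There are $\binom Lj9^{L-j}$ strings with exactly $j$ stars. For $1\le j\le\mu$, the ratio of the count for $j-1$ to the count for $j$ is $9j/(L-j+1)<1/2$. Hence

$$|\Lambda|\le2\tbinom L\mu9^{L-\mu}\le 8r^29^{L-\mu}=8h^2.$$

Given the encodings, a pair of blocks thus takes $O(h^2\mu)$ operations modulo $2^\beta$. The list of these operations is the same for all pairs. We prepare it once, in $2^{O(\mu)}$ time.

*Packing.* Divide a word into $\lambda=\lfloor\log n/(3\beta)\rfloor\ge1$ fields of $3\beta$ bits. Arrange the column blocks in groups of $\lambda$. For each group and each $\tau$, store the values $\hat y(\tau)$ of its blocks in the fields of one word.

Now take a row block and a group. Multiplying the packed word by the number $\hat x(\tau)$ forms all $\lambda$ products at once. We carry out (3) on packed words too, replacing subtraction by addition of $(2^\beta-1)P[\tau]$. No field overflows, because $2^{2\beta}+9\cdot2^\beta\le2^{3\beta}$. After each step, one mask reduces all fields modulo $2^\beta$.

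The total time for these steps is

$$O\!\left(\Bigl\lceil\frac Nh\Bigr\rceil\Bigl\lceil\frac N{h\lambda}\Bigr\rceil h^2\mu\right)=O\!\left(\frac{N^2\mu\beta}{\log n}+2^{O(\mu)}N\right).$$

Computing and packing the encodings takes $2^{O(\mu)}N\log n$ time. Each of the $N^2$ results is extracted from its field in constant time. $\square$

### 3.2 A Polynomial for the Witness

Suppose that $s$ candidates are compared in pairs, and that exactly one of them is beaten by no other. The next lemma finds this candidate by evaluating a single polynomial on short integers. The sample space in its proof is the powering construction of Alon, Goldreich, Håstad, and Peralta (1992).

**Lemma 5.** *Let $s=2^\ell$ with $\ell\ge1$, let $K=\{0,\dots,s-1\}$, and let $\beta=7\ell$. In $2^{O(\ell^2)}$ time one can compute integers $c_{k,T}\in[0,2^\beta)$, for $k\in K$ and $T\subseteq K\setminus\{k\}$ with $|T|<\beta$, that have the following property.*

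*Let $e_{k,k'}\in\{0,1\}$ for all $k\ne k'$, and suppose that exactly one index $k^*$ satisfies $e_{k^*,k'}=0$ for all $k'\ne k^*$. Then*

$$k^*=\Bigl\lfloor 2^{-6\ell}\Bigl(\Bigl(\sum_{k,T}c_{k,T}\prod_{k'\in T}e_{k,k'}\Bigr)\bmod2^\beta\Bigr)\Bigr\rfloor .$$

*Proof.* Let $q=s^3$. Construct the field $\mathbb F_q$ by exhaustive search, and identify it with $\mathbb F_2^{3\ell}$, with dot product $\langle\cdot,\cdot\rangle$. For $\xi,\zeta\in\mathbb F_q$, let

$$I(\xi,\zeta)=\{k'\in K:\langle\xi^{k'},\zeta\rangle=1\},$$

where $\xi^0=1$. Consider the integer

$$Z=\sum_{k\in K}k\sum_{\xi,\zeta}\ \prod_{k'\in I(\xi,\zeta)\setminus\{k\}}(1-2e_{k,k'}).\tag{4}$$

Let $p_k(\xi)=\sum_{k'\ne k}e_{k,k'}\xi^{k'}$, a polynomial over $\mathbb F_q$. The product in (4) equals $(-1)^{\langle p_k(\xi),\zeta\rangle}$. Its sum over $\zeta$ is $q$ if $p_k(\xi)=0$, and zero otherwise.

The polynomial $p_{k^*}$ is zero and vanishes at all $q$ points. Every other $p_k$ is nonzero and has at most $s-1$ roots. It follows that

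$$k^*q^2\le Z\le k^*q^2+q(s-1)\sum_{k\in K}k<(k^*+1)q^2\le2^\beta .$$

So $Z \bmod 2^\beta=Z$ and $\lfloor Z/q^2\rfloor=k^*$, where $q^2=2^{6\ell}$.

Finally, expand the products in (4). The coefficient of $\prod_{k'\in T}e_{k,k'}$ is

$$k\,(-2)^{|T|}\,\bigl|\{(\xi,\zeta):T\subseteq I(\xi,\zeta)\}\bigr|.$$

It vanishes modulo $2^\beta$ when $|T|\ge\beta$. For the $2^{O(\ell^2)}$ remaining pairs $(k,T)$, let $c_{k,T}$ be its residue, which we compute by enumerating all $(\xi,\zeta)$. $\square$

### 3.3 From Real Weights to Short Integers

To apply Lemma 5 to all entries of a distance product at once, we need the outcome of each comparison to be a short sum of products of a row term and a column term. We separate rows from columns with Fredman's (1976) trick, and shorten the sum by bucketing, as in Matoušek's (1991) dominance algorithm.

Say that $k'$ *beats* $k$ at $(i,j)$ if

$$A[i][k']+B[k'][j]<A[i][k]+B[k][j],$$

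or if the two sides are equal and $k'<k$. Exactly one index is unbeaten, and it is a witness.

---

**Algorithm 1:** Thin–product

**Input:** Finite real matrices $A$ of size $N\times s$ and $B$ of size $s\times N$, with $s=2^\ell$
**Output:** A witness for every pair $(i,j)$

1. Set $g\leftarrow s^3$ and $\beta\leftarrow7\ell$. Compute the coefficients $c_{k,T}$ of Lemma 5.
2. For all $k\ne k'$, give row $i$ the key $A[i][k']-A[i][k]$ and column $j$ the key $B[k][j]-B[k'][j]$. Sort these $2N$ items together. Among equal keys, put rows first if $k'<k$, and columns first otherwise.
3. Cut each sorted list into buckets of $\lceil2N/g\rceil$ consecutive items, of which the last may be smaller. Let $\rho_{k,k'}(i)$ and $\gamma_{k,k'}(j)$, both in $\{1,\dots,g\}$, be the bucket numbers of row $i$ and column $j$.
4. For every pair $(k,T)$ of Lemma 5 and every map $a:T\to\{1,\dots,g\}$, set
$$X[i][(k,T,a)]\leftarrow c_{k,T}\prod_{k'\in T}[\rho_{k,k'}(i)=a(k')],\qquad Y[(k,T,a)][j]\leftarrow\prod_{k'\in T}[\gamma_{k,k'}(j)>a(k')].$$
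5. Compute $XY\bmod2^\beta$ by Lemma 4. Record for each $(i,j)$ the quotient of its entry by $2^{6\ell}$, rounded down.
6. For every row $i$ and column $j$ that share a bucket in some list, replace the recorded index by a witness found by trying all $s$ candidates.

---

**Theorem 6.** *There is a constant $C\ge21$ with the following property. If $s=2^\ell$, $\ell\ge1$ and $2^{C\ell^2}\log n\le N\le n$, then the distance product of an $N\times s$ matrix and an $s\times N$ matrix can be computed deterministically, with witnesses, in time*

$$O\!\left(N^2\Bigl(1+\frac{\ell^3}{\log n}\Bigr)\right).$$

*Proof.* Let $W$ be the largest absolute value of a finite entry, or 0 if there is none. Replace every $\infty$ by $3W+1$. A sum involving a replaced entry is at least $2W+1$, so it exceeds every sum of two finite entries. Hence a witness for the modified matrices is a witness for the original ones. We run Algorithm 1 on the modified matrices and obtain each entry of $A\star B$ with one addition.

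For correctness, observe that $k'$ beats $k$ at $(i,j)$ exactly when row $i$ precedes column $j$ in the list for $(k,k')$. Pairs that share a bucket are handled by step 6. For any other pair, the bit

$$e_{k,k'}=[\rho_{k,k'}(i)<\gamma_{k,k'}(j)]=\sum_{a=1}^g[\rho_{k,k'}(i)=a]\,[\gamma_{k,k'}(j)>a]$$

tells whether $k'$ beats $k$. Multiplying out these sums gives

$$(XY)[i][j]=\sum_{k,T}c_{k,T}\prod_{k'\in T}e_{k,k'}.$$

By Lemma 5, step 5 records the unbeaten index.

For the run time, the number of triples $(k,T,a)$ is at most

$$s\sum_{t<\beta}(sg)^t\le s(sg)^\beta=2^{\ell+28\ell^2}\le4^{15\ell^2}.$$

After padding with zeros we may therefore take $\mu=15\ell^2$. The hypothesis gives $\log n\ge21\ell^2$, so $\mu\le\log n$ and $3\beta\le\log n$, as Lemma 4 requires. Steps 1–5 take time

$$O\!\left(N^2+\frac{N^2\ell^3}{\log n}+2^{O(\ell^2)}N\log n\right).$$

We choose $C$ large enough that the last term is $O(N^2)$.

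Since $g\le N$, a bucket has at most $3N/g$ items. Over all buckets of all lists, there are thus at most $s^2g(3N/g)^2=9N^2/s$ row–column pairs that share a bucket. Step 6 enumerates them and spends $O(s)$ time on each, for a total of $O(N^2)$. $\square$

With $N=n$, the theorem gives $O(n^2)$ time for every inner dimension $2^{O((\log n)^{1/3})}$.

## 4. All-Pairs Shortest Paths

Theorem 6 is insensitive to squaring the inner dimension. We can therefore avoid a recursive decomposition and use one separator of size $O(w_d^2)$. It cuts the graph into parts that are small enough for Snowball.

### 4.1 Cutting the Elimination Forest

Process the vertices $k=n,\dots,1$, so that children come before parents. Let $\mathrm{size}(k)$ be one plus the sum of the sizes of the unmarked children of $k$. *Mark* $k$ if $\mathrm{size}(k)>n/w_d$.

Let $M$ be the set of marked vertices, and let $S=\bigcup_{k\in M}\mathrm{bag}(k)$. The trees that remain when $M$ is deleted from the elimination forest are called *pieces*.

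**Lemma 7.** *We have $|M|<w_d$ and $|S|\le2w_d^2$. Every piece has at most $n/w_d$ vertices. If neither endpoint of an arc is in $S$, then both endpoints lie in the same piece.*

*Proof.* The vertex sets counted by $\mathrm{size}(k)$ for $k\in M$ are disjoint, and each has more than $n/w_d$ elements. This bounds $|M|$, and hence $|S|$. The number of vertices in a piece is the size of its top vertex, which is unmarked.

Let $j<k$ be the endpoints of an arc, both outside $S$. Then $j\in\mathrm{Low}(k)$. If the forest path from $k$ to $j$ contained a marked vertex $z$, Lemma 2 would give $j\in\mathrm{bag}(z)\subseteq S$. So this path lies within one piece. $\square$

---

**Algorithm 2:** Quadratic–APSP

**Input:** Weighted directed graph $G=\langle V,E\rangle$; vertex ordering $d$
**Output:** Distance matrix $D$, or INCONSISTENT if $G$ has a negative cycle

1. Run DPC on a copy of $G$. Return INCONSISTENT if it finds a negative cycle.
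2. Compute $M$, $S$ and the pieces.
3. For each $z\in S$, use Min–paths to set $A[u][z]\leftarrow\mathrm{dist}(u,z)$ and $B[z][u]\leftarrow\mathrm{dist}(z,u)$ for all $u\in V$.
4. Set $D\leftarrow A\star B$, using Theorem 6.
5. For each piece $T$, run Snowball on $G_{T\setminus S}$. For $u,v\in T\setminus S$, replace $D[u][v]$ by the distance found if that is smaller.
6. Return $D$.

---

**Theorem 8.** *There is a constant $c>0$ such that, whenever $\log(2w_d)\le c\sqrt{\log n}$, Algorithm 2 detects a negative cycle or computes all distances in time*

$$O\!\left(n^2\Bigl(1+\frac{\log^3(2w_d)}{\log n}\Bigr)\right).$$

*Proof.* Step 1 detects negative cycles, so suppose that there are none. Every finite value assigned to $D[u][v]$ is the weight of a walk from $u$ to $v$, and is therefore at least the distance. Take a shortest path from $u$ to $v$. If it meets $S$, step 4 finds its weight. Otherwise, by Lemma 7, it lies in $T\setminus S$ for a single piece $T$, and step 5 finds its weight.

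Let $c=1/\sqrt{8C}$. The hypothesis then implies $n\ge16$ and $w_d^3\le n$. Steps 1–3 take $O(n^2+nw_d^3)=O(n^2)$ time.

In step 4, pad the inner dimension with infinite entries to the least power of two $s=2^\ell\ge\max(2,|S|)$. Then $\ell\le2\log(2w_d)$, so

$$2^{C\ell^2}\log n\le\sqrt n\log n\le n.$$

Theorem 6 applies with $N=n$ and gives the stated bound.

In step 5, the ordering inherited by an induced subgraph has induced width at most $w_d$. By Proposition 1 and Lemma 7, this step takes time

$$O\Bigl(\sum_T|T|^2w_d\Bigr)=O\Bigl(\frac n{w_d}\cdot w_d\sum_T|T|\Bigr)=O(n^2).\qquad\square$$

Proposition 3 supplies an ordering with $\log(2w_d)=O(\log(2w^*))$. In the range considered here it takes $o(n^2)$ time. We obtain a bound in terms of the graph alone.

**Corollary 9.** *There is a constant $c'>0$ such that APSP on real-weighted directed graphs of treewidth $w^*\ge1$, with $\log(2w^*)\le c'\sqrt{\log n}$, can be solved deterministically in time $O(n^2(1+\log^3(2w^*)/\log n))$. In particular, for every constant $\eta$, graphs of treewidth at most $2^{\eta(\log n)^{1/3}}$ take $O(n^2)$ time, which is optimal.*

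### 4.2 Allowing Additional Arcs

A network may be tree-like apart from some constraints between distant parts. The landmarks in the hierarchical task networks studied by Planken et al. (2012) are an example. We now show that many such constraints can be tolerated.

Let $F$ be a given set of $f$ arcs of $G$, and let $H=G-F$. In this section, the ordering $d$, its width $w_d$ and the elimination forest all refer to $H$.

We mark more vertices than before. Let $M_0$ consist of the vertices marked in Section 4.1 and the endpoints of $F$. Obtain $M$ by adding every vertex that has at least two children whose subtrees meet $M_0$. Then $|M|\le2|M_0|=O(f+w_d)$, and $M$ is closed under taking lowest common ancestors. Define $S$ and the pieces from $M$ as before. Pieces still have at most $n/w_d$ vertices.

**Lemma 10.** *The pieces can be grouped into at most $2|M|+1$ classes, and each class $R$ given a set $\partial R\subseteq S$ of at most $2(w_d+1)$ vertices, so that the following holds. For every piece $T$ in $R$, every path of $G$ that starts in $T\setminus S$ and leaves this set meets $\partial R$.*

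*Proof.* Fix a piece $T$. Let $p$ be the parent of its top vertex, if there is one; it is marked. At most one marked vertex has its parent in $T$, since the lowest common ancestor of two such vertices would lie in $T$ and be marked. Call this vertex $b$, if it exists. We claim that every neighbour $z\notin T\setminus S$ of a vertex $v\in T\setminus S$ lies in $\mathrm{bag}(p)\cup\mathrm{bag}(b)$, where the bag of a missing vertex is empty.

The arc between $v$ and $z$ belongs to $H$, because the endpoints of $F$ are in $S$. There are three cases, each settled by Lemma 2.

- Suppose $z\notin T$ and $z\in\mathrm{Low}(v)$. The forest path from $v$ to $z$ passes through $p$, so $z\in\mathrm{bag}(p)$.
- Suppose $z\notin T$ and $v\in\mathrm{Low}(z)$. The forest path from $z$ to $v$ passes through $b$, so $v\in\mathrm{Low}(b)\subseteq S$. This is impossible.
- Suppose $z\in T\cap S$. As $z$ is unmarked, $z\in\mathrm{Low}(k)$ for some marked $k$. The forest path from $k$ to $z$ passes through $b$, so $z\in\mathrm{Low}(b)$.

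Let each piece for which $b$ exists form its own class. There are at most $|M|$ such pieces. Group the other pieces by $p$, with one further class for those that have no $p$. In all cases take $\partial R=\mathrm{bag}(p)\cup\mathrm{bag}(b)$. $\square$

**Theorem 11.** *There is a constant $C'$ such that, given $F$ and $d$ with*

$$(f+w_d)\,2^{C'\log^2(2w_d)}\log n\le n,$$

*one can detect a negative cycle in $G$ or compute all its distances, deterministically, in time $O(n^2(1+\log^3(2w_d)/\log n))$.*

*Proof.* Let $s=2^\ell$ be the least power of two with $s\ge2(w_d+1)$, so that $\ell\le3\log(2w_d)$. Put $N=\lceil2^{C\ell^2}\log n\rceil$ and $C'=9C+1$. Then

$$f+w_d\le n/N\qquad\text{and}\qquad N\ge w_d^2\log n.$$

*Negative weights.* Run DPC on $H$ and stop if it finds a negative cycle. Starting the downward sweep of Min–paths at vertex $n$ does not change its result, and makes its list of relaxations independent of the source. Each relaxation is linear over $(\min,+)$. Applied to arbitrary labels $\pi$, the two sweeps therefore replace $\pi(v)$ by $\min_u(\pi(u)+\mathrm{dist}_H(u,v))$.

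Start with $\pi=0$ and apply the sweeps. Then repeat $f$ times: relax the arcs of $F$ and apply the sweeps again. A simple path uses at most $f$ arcs of $F$. So if $G$ has no negative cycle, we end with $\pi(v)=\min_u\mathrm{dist}_G(u,v)$, and $\pi(v)\le\pi(u)+w_{u\to v}$ holds on every arc. Conversely, these inequalities rule out a negative cycle. We test them and stop if one fails. The time so far is $O(n^2+(f+1)nw_d)=O(n^2)$.

*Distances to and from $S$.* Reweight by $\pi$ (Johnson, 1977) and run Dijkstra's algorithm in both directions from each vertex of $S$. With Fibonacci heaps (Fredman & Tarjan, 1987), one run takes $O(nw_d+n\log n)$ time. Since $|S|=O(w_dn/N)$, the total is

$$O\bigl(n^2w_d(w_d+\log n)/N\bigr)=O(n^2).$$

*Other distances.* Let $u\in T\setminus S$, where $T$ is a piece in class $R$. By Lemma 10, $\mathrm{dist}(u,v)$ is the smaller of

$$\min_{z\in\partial R}\bigl(\mathrm{dist}(u,z)+\mathrm{dist}(z,v)\bigr)$$

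and, if $v\in T\setminus S$, the distance from $u$ to $v$ within $G_{T\setminus S}$. These subgraphs contain no arc of $F$, so Snowball handles all of them in $O(n^2)$ time, as in Theorem 8.

For the first quantity, split the vertices of each class into groups of at most $N$. This gives $O(n/N+|M|)=O(n/N)$ groups. Split $V$ into $\lceil n/N\rceil$ groups as well. After padding, each pair of groups requires one distance product of an $N\times s$ matrix and an $s\times N$ matrix. Theorem 6, applied $O(n^2/N^2)$ times, gives the stated bound. $\square$

Combine this with Proposition 3. For every constant $\eta$ there is then a constant $\eta'$ such that $O(n^2)$ time suffices whenever we are given a set $F$ of at most $n/2^{\eta'(\log n)^{2/3}}$ arcs for which $G-F$ has treewidth at most $2^{\eta(\log n)^{1/3}}$. If the arcs of $F$ form a bounded-degree expander, $G$ itself can have treewidth $n^{1-o(1)}$.

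## 5. Related Work

For general sparse graphs with real weights, Johnson's (1977) method takes $O(nm+n^2\log n)$ time, and Pettie (2004) lowers the second term to $O(n^2\log\log n)$. Kawarabayashi and Kohara (2026) recently achieved $O((n+m)^2)$, which is optimal for $m=O(n)$. Their result and ours cover different graphs. They need no structural assumption, whereas Corollary 9 admits up to $n\cdot2^{\Theta((\log n)^{1/3})}$ arcs. For bounded width, the closest results are those of Chaudhuri and Zaroliagis (2000) and Planken et al. (2012). We use the latter's algorithm as a subroutine.

Chan (2008) computes thin real distance products in $O(n^2)$ time for an inner dimension proportional to $\log n$. Further work based on table lookup saves nearly two logarithmic factors for APSP (Chan, 2010; Han & Takaoka, 2016). Williams (2018) reaches inner dimension $2^{\Theta(\sqrt{\log n})}$ in $n^2\operatorname{polylog}n$ time, using random polynomials and Coppersmith's (1982) rectangular matrix multiplication. Chan and Williams (2021) derandomise this with small-bias sets and modulus amplification. Sections 3.2 and 3.3 follow their plan. Our variant recovers the entire witness from one residue of $O(\log s)$ bits. Over the same range of $s$, up to the constant in the exponent, Theorem 6 costs at most $O(\sqrt{\log n})$ per entry, and it costs $O(1)$ in the lower part of that range. We know of no earlier $O(n^2)$ bound for a superpolylogarithmic inner dimension.

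Alman and Vassilevska Williams (2026) gave the first truly subcubic APSP algorithm. Improvements and deterministic versions for real weights followed (Saha & Ye, 2026; Chan, Itakura, Ma, & Yu, 2026). These works aim at polynomial savings, and not at constant time per entry. The arrangement of Schönhage's identity in Lemma 4 comes from Alman and Vassilevska Williams, who build on Coppersmith, and the passes (3) are an instance of Yates's algorithm. A recent preprint (arXiv:2612.07975) removes Coppersmith's logarithmic factors from the number of *multiplications* in thin products. Our application has to account for additions as well.

## 6. Conclusions and Future Work

We have shown that APSP with real weights takes $\Theta(n^2)$ time on graphs of treewidth up to $2^{O((\log n)^{1/3})}$, even after the addition of a given set of $n^{1-o(1)}$ arcs. In this range, the factor $w_d$ in the bound for Snowball can be removed altogether.

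The exponent $1/3$ arises because Algorithm 1 makes $O(\log^2s)$ passes over numbers of $O(\log s)$ bits, while a word holds $\Theta(\log n)$ bits. Saving one factor of $\log s$ would extend the optimal bound to treewidth $2^{\Theta(\sqrt{\log n})}$. Beyond that point, the polynomial of Lemma 5 has too many terms to give a thin product.

The main question left open is whether $n^{2+o(1)}$ time is possible for treewidth $n^{\varepsilon}$, for some fixed $\varepsilon>0$. It would also be interesting to find a version of the algorithm whose constants are small enough for use in temporal reasoning.
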